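\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{formalone}{Theorem \ref{th1} (Formal Version)}
\newtheorem*{formaltwo}{Theorem \ref{th2} (Formal Version)}

\newcommand{\Cx}{\mathbb{C}}
\newcommand{\Rnn}{\mathbb{R}_{\ge 0}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pd}{\mathcal{P}}
\newcommand{\nv}[1]{\lVert #1\rVert}
\newcommand{\nF}[1]{\lVert #1\rVert_F}
\newcommand{\nS}[1]{\lVert #1\rVert_2}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\tx}{\tilde{x}}

\title{A Short Proof of Quantum-Inspired Singular Value Transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
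\maketitle

\begin{abstract}
Jethwani, Le Gall and Singh (MFCS 2020) proved that a classical algorithm with $\ell^2$-norm sampling access to a matrix $A$ can estimate coordinates of, and sample from, the vector obtained by applying a smooth singular value transformation of $A^*$ to a vector $b$. The running time is polylogarithmic in the dimensions. We give a short, self-contained proof of both results, with sample and time bounds at least as good as the original ones. The whole error analysis is one mean-square estimate. It follows from a variance computation and a weighted Lipschitz inequality for the Frobenius norm, each proved in a few lines. The argument needs no pseudo-inverse, no control of the singular values of the sampled matrices, and no subroutine for estimating inner products.
\end{abstract}

\section{Introduction}

\noindent{\bf Background.}
Quantum algorithms for linear systems \cite{HHL09} and for recommendation systems \cite{KP17} run in time polylogarithmic in the dimension when their input is stored suitably. Tang \cite{Tang19} discovered that, for recommendation systems, a classical algorithm can do the same once it may sample rows and entries according to their squared norms. Low-rank linear systems followed \cite{CLW18,GLT18}. Jethwani, Le Gall and Singh \cite{JLS20} and, independently, Chia, Gily\'en, Li, Lin, Tang and Wang \cite{CGLLTW22} then treated general smooth functions of a matrix. This gave a classical counterpart of the quantum singular value transformation \cite{GSLW19}.

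\medskip\noindent{\bf Singular value transformation.}
Let $A=\sum_i\sigma_iu_iv_i^*\in\Cx^{m\times n}$ be a singular value decomposition (SVD), and let $f\colon\Rnn\to\Rnn$ satisfy $f(0)=0$. Write $\Phi_f(A)=\sum_if(\sigma_i)u_iv_i^*$. Given $b\in\Cx^m$, the object of interest is
\[
x=\Phi_f(A^*)b=\sum_i f(\sigma_i)\,(u_i^*b)\,v_i .
\]
For example, $f(s)=1/s$ gives the minimum-norm least-squares solution of $Ax=b$. There is no time to write $x$ down, so one asks for a single coordinate, or for an index $j$ drawn with probability proportional to $|x_j|^2$.

\medskip\noindent{\bf Our results.}
We reprove the two main theorems of \cite{JLS20}. In the informal statements below, $\nv b=1$, the non-zero singular values of $A$ lie in $[1/\kappa,1]$, and $|f|$ and $|f'|$ are at most $\poly(\kappa)$ on that interval.

\begin{theorem}[Informal Version]\label{th1}
With sampling access to $A$, any given coordinate of $x$ can be estimated to within $\epsilon$, with high probability, in time $\poly(\kappa,\nF A,1/\epsilon,\log(mn))$.
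\end{theorem}

\begin{theorem}[Informal Version]\label{th2}
Suppose also that $f\ge1/\poly(\kappa)$ on $[1/\kappa,1]$ and that a constant fraction of the norm of $b$ lies in the column space of $A$. Then, with high probability and in time $\poly(\kappa,\nF A,1/\epsilon,\log(mn))$, one can sample from a distribution within total variation distance $\epsilon$ of $(|x_j|^2/\nv x^2)_j$.
\end{theorem}

The formal versions are in Section~\ref{sec:main}. They have the hypotheses of \cite{JLS20}, and Appendix~\ref{app} checks that they imply all four complexity bounds stated there. In terms of $\epsilon$, the number of samples drops from $\epsilon^{-4}$ to $\epsilon^{-2}$ and the time from $\epsilon^{-6}$ to $\epsilon^{-4}$. We also never sample from $b$.

\medskip\noindent{\bf Overview of our approach.}
Write $|X|=(X^*X)^{1/2}$. Let $g(s)=f(s)/s$ between the smallest and the largest non-zero singular value of $A$, and extend $g$ by constants to a Lipschitz function on $\Rnn$. Let $R=SA$ consist of $r$ sampled and rescaled rows of $A$, and let $C$ consist of $r$ sampled and rescaled rows of $R^*$. The proof is the chain
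\begin{equation}\label{eq:chain}
x=g(|A|)A^*b\;\approx\;g(|R|)A^*b\;\approx\;g(|R|)R^*Sb\;=\;R^*g(|R^*|)Sb\;\approx\;R^*g(|C|)Sb .
\end{equation}
The last expression is cheap to handle, because $C$ is an $r\times r$ matrix and $Sb$ has $r$ entries. The middle approximation is ordinary sampled matrix multiplication. The other two are instances of one inequality (Lemma~\ref{lem:lip}): if $g$ is $\Lambda$-Lipschitz, then
\begin{equation}\label{eq:key}
\nF{X\,(g(|X|)-g(|Y|))}\le\Lambda\,\nF{X^*X-Y^*Y}.
\end{equation}

The factor $X$ on the left is what makes the proof short. Passing from $X^*X$ to $|X|$ is not Lipschitz near zero, and this factor cancels the singularity. In~\eqref{eq:chain} it is already present, first as $A^*$ and then as $R^*$. Thus \eqref{eq:key} holds for all $X$ and $Y$, and we never have to bound the singular values of $R$ or $C$ from above or below. Each of the three errors is controlled directly by a sampling error, and we can take expectations without conditioning on any good event.

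\medskip\noindent{\bf Related work.}
The proof in \cite{JLS20} uses Weyl's inequality to locate the spectra of both sampled matrices. It then perturbs a product of four transformed matrices, three of them pseudo-inverses, and runs a separate estimator for each of $r$ bilinear forms.

The simplest earlier route that we know is that of Chia et al.\ \cite{CGLLTW22}, later made robust by Le Gall \cite{LG25}. It approximates $h(A^*A)$ by $R^*\bar h(C^*C)R$, where $\bar h(t)=h(t)/t$. The pattern ``sample, pass from $R^*R$ to $RR^*$, sample again'' in \eqref{eq:chain} is taken from \cite{CGLLTW22,JLS20}. To reach $x$ by that route, one takes $h(t)=f(\sqrt t)/\sqrt t$ and proves Lipschitz bounds for both $h$ and $\bar h$. One then approximates the remaining product $RA^*b$, and bounds the norms of the factors to propagate the errors. Here a single function $g$ and a single inequality serve for both sampling stages.

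The estimator $R^*g(|C|)Sb$ is essentially the one that Bakshi and Tang \cite{BT24} use for odd polynomials. They evaluate it by a sparsified Clenshaw recurrence, whose stability analysis is much longer than our proof but leads to a faster algorithm. For consistent linear systems, Chen et al.\ \cite{CKRCHK25} give an elementary analysis of a stochastic gradient method. We make no claim to the best running time; see \cite{CHKO26} for current upper and lower bounds.

The standard tools are reproved below. Two-stage sampling and Lemma~\ref{lem:samp} come from \cite{FKV04,DKM06}. The rejection sampler comes from \cite{Tang19,GLT18}. Lemma~\ref{lem:lip} is a weighted variant of the classical inequality $\nF{g(H)-g(K)}\le\Lambda\nF{H-K}$ for Hermitian matrices \cite{Kit85}, and is proved by the usual comparison of entries in two eigenbases. Our contribution is the use of this weighted form in \eqref{eq:chain}, and the analysis that results.

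\section{Preliminaries}

\subsection{Notation and conventions}

We write $X_{(p,.)}$ and $X_{(.,j)}$ for the rows and columns of a matrix $X$, and $\nF X$ and $\nS X$ for its Frobenius and spectral norms. A function $g\colon\Rnn\to\mathbb R$ acts on $|X|=(X^*X)^{1/2}$ through its eigenvalues, so $g(|X|)$ is Hermitian. If $X=\sum_i\sigma_iu_iv_i^*$ is an SVD, then $|X|v_i=\sigma_iv_i$ and $|X^*|u_i=\sigma_iu_i$. Hence
\begin{equation}\label{eq:swap}
g(|X|)X^*=\sum_i\sigma_ig(\sigma_i)\,v_iu_i^*=X^*g(|X^*|).
\end{equation}

For a vector $v\ne0$, let $\Pd_v(j)=|v_j|^2/\nv v^2$. If $v,w\neq0$ have normalizations $\hat v,\hat w$, then the Cauchy--Schwarz and triangle inequalities give the familiar bound
\begin{equation}\label{eq:tv}
\nv{\Pd_v-\Pd_w}_{TV}\le\frac12\sum_j|\hat v_j-\hat w_j|\,(|\hat v_j|+|\hat w_j|)\le\nv{\hat v-\hat w}\le\frac{2\nv{v-w}}{\nv v}.
\end{equation}

\subsection{\texorpdfstring{$\ell^2$}{L2}-norm sampling}

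The \emph{row distribution} of a non-zero matrix $X\in\Cx^{m\times n}$ is $\pi_p=\nv{X_{(p,.)}}^2/\nF X^2$. Draw $p_1,\dots,p_r$ independently from it. The matrix $S\in\mathbb R^{r\times m}$ whose $\ell$-th row is $e_{p_\ell}^*/\sqrt{r\pi_{p_\ell}}$ is called a \emph{sampling matrix for $X$}. Every row of $SX$ has norm $\nF X/\sqrt r$, so $\nF{SX}=\nF X$.

\begin{lemma}[\cite{FKV04,DKM06}]\label{lem:samp}
If $S$ is a sampling matrix for $X$ with $r$ rows, then every fixed matrix $Y$ with $m$ rows satisfies
\[
\E\nF{SY}^2\le\nF Y^2
\qquad\text{and}\qquad
\E\nF{X^*Y-(SX)^*SY}^2\le\nF X^2\nF Y^2/r .
\]
\end{lemma}

\begin{proof}
First, $\E\nF{SY}^2=\sum_{p:\pi_p>0}\nv{Y_{(p,.)}}^2\le\nF Y^2$. Next, $(SX)^*SY$ is the average of $r$ independent copies of $Z=(X_{(p,.)})^*Y_{(p,.)}/\pi_p$, where $p\sim\pi$. We have $\E Z=X^*Y$ and $\E\nF Z^2=\nF X^2\sum_{p:\pi_p>0}\nv{Y_{(p,.)}}^2$. The variance of the average is at most $\E\nF Z^2/r$.
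\end{proof}

\subsection{Access to the input}

The model is that of \cite{JLS20}, in which the input is stored in the data structure of \cite{Tang19}. In time $O(\log^2(mn))$ we can read an entry of $A$ or $b$, a row norm of $A$, or $\nF A$ or $\nv b$. In the same time we can draw a \emph{sample}, either from the row distribution of $A$ or from $\Pd_{A_{(p,.)}}$ for a chosen $p$. Arithmetic is exact, evaluating $f$ has unit cost, and the SVD of a $p\times q$ matrix costs $O(pq\min(p,q))$. The quantities $\nS A,\kappa_2,\Omega,\phi,\omega,\alpha$ defined below are known to the algorithm, as they are in \cite{JLS20}, where they determine the sample sizes.

\section{Formal Versions and Proofs of the Main Theorems}\label{sec:main}

Let $A\neq0$ have rank $k$ and smallest non-zero singular value $\sigma$, and put $\kappa_2=\nS A/\sigma$. Note that $k\le\nF A^2/\sigma^2$. Following \cite{JLS20}, assume that $f\colon\Rnn\to\Rnn$ has $f(0)=0$ and is differentiable on
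\[
L=\Big[\sigma/\sqrt2,\ \sqrt{\nS A^2+\sigma^2/2}\,\Big].
\]
Set
\[
\Omega=\max_Lf,\qquad\omega=\min_Lf,\qquad\phi=\sup_L|f'|,\qquad\Lambda=\frac{\phi}{\sigma}+\frac{\Omega}{\sigma^2}.
\]
We may assume that $\phi<\infty$, since otherwise the bounds are vacuous, and that $\Omega>0$, since otherwise $x=0$. Throughout, $b\ne0$, $x=\Phi_f(A^*)b$ and $\eta\in(0,1)$.

\begin{formalone}
Let $\epsilon_1>0$ and
\[
r=\left\lceil\frac{9\Lambda^2\nF A^4\nv b^2}{\eta\,\epsilon_1^2}\right\rceil .
\]
There is a classical algorithm that, given an index $i$, returns a number $\lambda$ with $|x_i-\lambda|\le\epsilon_1$ with probability at least $1-\eta$. It uses $2r$ samples and $O(r^2(k+\log^2(mn)))$ time.
\end{formalone}

\begin{formaltwo}
Suppose that $f(s)>0$ for all $s>0$, and that the projection of $b$ on the column space of $\Phi_f(A)$ has norm at least $\alpha\nv b$, where $\alpha>0$.\footnote{The statement in \cite{JLS20} has $\Phi_f(A^*)$ here. Since $b\in\Cx^m$, the intended matrix is $\Phi_f(A)$, which is the one used in their proof. They take $\alpha$ to be a constant.} Let $\epsilon_2\in(0,1]$ and
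\[
r=\left\lceil\frac{40\Lambda^2\nF A^4}{\eta\,\epsilon_2^2\,\alpha^2\omega^2}\right\rceil .
\]
There is a classical algorithm that, with probability at least $1-\eta$, returns a sample from a distribution within total variation distance $\epsilon_2$ of $\Pd_x$. It uses at most $3r$ samples and $O(r^2(k+\log^2(mn)))$ time.
\end{formaltwo}

Section~\ref{sec:lip} proves inequality \eqref{eq:key}. Section~\ref{sec:core} uses it to bound the error in \eqref{eq:chain}, and Section~\ref{sec:post} deduces the theorems.

\subsection{A weighted Lipschitz bound}\label{sec:lip}

\begin{lemma}\label{lem:lip}
Let $g\colon\Rnn\to\mathbb R$ be $\Lambda$-Lipschitz, and let $X$ and $Y$ be matrices with the same number of columns. Then
\[
\nF{X\,(g(|X|)-g(|Y|))}\le\Lambda\,\nF{X^*X-Y^*Y}.
\]
\end{lemma}

\begin{proof}
Put $D=g(|X|)-g(|Y|)$. Since $X^*X=|X|^2$, the matrices $XD$ and $|X|D$ have the same Frobenius norm. Take orthonormal bases with $|X|v_i=s_iv_i$ and $|Y|w_j=t_jw_j$. Then
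\[
v_i^*\,|X|D\,w_j=s_i\,(g(s_i)-g(t_j))\,v_i^*w_j,
\qquad
v_i^*(X^*X-Y^*Y)w_j=(s_i^2-t_j^2)\,v_i^*w_j .
\]
For $s,t\ge0$ we have $s\,|g(s)-g(t)|\le\Lambda(s+t)|s-t|=\Lambda|s^2-t^2|$. So the first entry is at most $\Lambda$ times the second in absolute value. Square and sum over $i$ and $j$.
\end{proof}

\subsection{Core procedure}\label{sec:core}

Let $g(s)=f(s)/s$ on the interval $J=[\sigma,\nS A]\subset L$, and extend $g$ continuously to $\Rnn$ by a constant on each side of $J$. On $J$ we have $|g'(s)|\le\phi/s+\Omega/s^2\le\Lambda$ and $|g(s)|\le\Omega/\sigma\le\Lambda\sigma$. Also, $sg(s)=f(s)$ at every singular value of $A$, including $0$. By the mean value theorem and \eqref{eq:swap},
\begin{equation}\label{eq:g}
g\text{ is $\Lambda$-Lipschitz},\qquad\sup|g|\le\Lambda\nF A,\qquad x=g(|A|)A^*b .
\end{equation}

\begin{algorithm}[ht]
\caption{Computing a description of $\tx=R^*y$.}\label{alg}
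\begin{algorithmic}[1]
\State Draw a sampling matrix $S$ for $A$ with $r$ rows. Let $R=SA$, stored through the sampled indices $p_1,\dots,p_r$.
\State Draw a sampling matrix $T$ for $R^*$ with $r$ rows. Compute $C=TR^*\in\Cx^{r\times r}$.
\State Compute $y=g(|C|)\,Sb\in\Cx^r$.
\end{algorithmic}
\end{algorithm}

\noindent{\bf Cost.}
The rows of $R$ have equal norms. So choosing $\ell$ uniformly and then sampling $j$ from row $p_\ell$ of $A$ returns $j$ with probability $\nv{R_{(.,j)}}^2/\nF A^2$. This is the row distribution of $R^*$, and a draw from it costs one sample. A column of $R$, and hence its norm, is obtained from $O(r)$ reads. Steps 1 and 2 therefore use $2r$ samples and $O(r^2\log^2(mn))$ time.

Step 3 can be done by one SVD in time $O(r^3)$. It can also be done in time $O(kr^2)$, because $C=TA^*S^*$ has rank at most $k$. Indeed, Gram--Schmidt finds in that time a matrix $Q$ whose at most $k$ columns form an orthonormal basis of the column space of $C^*$. Then $g(|C|)=Q\,g(|CQ|)\,Q^*+g(0)(I-QQ^*)$, and only the SVD of $CQ$ is needed.

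\begin{proposition}\label{prop}
Let $B=\Lambda^2\nF A^4\nv b^2/r$. The vector $\tx=R^*y$ of Algorithm~\ref{alg} satisfies $\E\nv{x-\tx}^2\le9B$.
\end{proposition}

\begin{proof}
By \eqref{eq:swap}, $g(|R|)R^*=R^*g(|R^*|)$. Therefore
\[
x-\tx=\big(g(|A|)-g(|R|)\big)A^*b\;+\;g(|R|)\big(A^*b-R^*Sb\big)\;+\;R^*\big(g(|R^*|)-g(|C|)\big)Sb .
\]
For the first term, apply Lemma~\ref{lem:lip} to $(A,R)$ and take adjoints. For the second, use the bound on $\sup|g|$ in \eqref{eq:g}. For the third, apply Lemma~\ref{lem:lip} to $(R^*,C)$. This gives
\[
\nv{x-\tx}\le\Lambda\nF{A^*A-R^*R}\nv b\;+\;\Lambda\nF A\nv{A^*b-R^*Sb}\;+\;\Lambda\nF{RR^*-C^*C}\nv{Sb}.
\]
Each of these three terms has second moment at most $B$. For the first two, this is Lemma~\ref{lem:samp} with $(X,Y)=(A,A)$ and $(X,Y)=(A,b)$. For the third, fix $S$ and apply Lemma~\ref{lem:samp} to $T$ with $X=Y=R^*$. Since $\nF R=\nF A$, the conditional second moment is at most $\Lambda^2\nF A^4\nv{Sb}^2/r$, and $\E\nv{Sb}^2\le\nv b^2$. Finally, the square of a sum of three numbers is at most three times the sum of their squares.
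\end{proof}

\subsection{Post-processing and proofs of Theorems \ref{th1} and \ref{th2}}\label{sec:post}

\begin{proof}[Proof of Theorem \ref{th1}]
Run Algorithm~\ref{alg}, read the $i$-th column of $R$, and return $\tx_i=(R_{(.,i)})^*y$. By Proposition~\ref{prop} and Markov's inequality, $\Pr[\nv{x-\tx}>\epsilon_1]\le9B/\epsilon_1^2\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Run Algorithm~\ref{alg}, and fail if $y=0$. Otherwise repeat the following trial up to $r$ times. Draw $j$ from the row distribution of $R^*$, as in Step 2, and accept it with probability
\[
\frac{|\tx_j|^2}{\nv{R_{(.,j)}}^2\nv y^2},
\]
which is at most $1$ by Cauchy--Schwarz. Return the first accepted index, and fail if there is none. Each trial costs one sample and $O(r\log^2(mn))$ time.

Given $S$ and $T$, a trial draws and accepts $j$ with probability $|\tx_j|^2/(\nF A^2\nv y^2)$. Hence an accepted index has distribution exactly $\Pd_{\tx}$, and a trial succeeds with probability $q=\nv\tx^2/(\nF A^2\nv y^2)$.

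The hypothesis on $b$ gives $\nv x^2=\sum_if(\sigma_i)^2|u_i^*b|^2\ge\omega^2\alpha^2\nv b^2>0$. Let $G$ be the event that $\nv{x-\tx}\le\epsilon_2\nv x/2$. On $G$ we have $\nv\tx\ge\nv x/2$, so $y\ne0$, and $\nv{\Pd_x-\Pd_{\tx}}_{TV}\le\epsilon_2$ by \eqref{eq:tv}. Conditioned on $G$ and on some trial accepting, the output distribution is a mixture of such $\Pd_{\tx}$, so it too is within $\epsilon_2$ of $\Pd_x$.

It remains to bound the probability of the other outcomes. By Proposition~\ref{prop}, $G$ fails with probability at most $36B/(\epsilon_2^2\nv x^2)$. Given $S$ and $T$ in $G$, all trials reject with probability
\[
(1-q)^r\le\frac1{rq}\le\frac{4\nF A^2\nv y^2}{r\nv x^2}.
\]
By \eqref{eq:g} and Lemma~\ref{lem:samp}, $\E\nv y^2\le\Lambda^2\nF A^2\nv b^2$, so the right side has expectation at most $4B/\nv x^2$. The two probabilities add up to at most
\[
\frac{40B}{\epsilon_2^2\nv x^2}\le\frac{40\Lambda^2\nF A^4}{r\,\epsilon_2^2\,\alpha^2\omega^2}\le\eta .\qedhere
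\]
\end{proof}

The proofs use $J$ only through \eqref{eq:g}. Any known interval $[a,a']$ with $a>0$ that contains the non-zero singular values, and on which $f$ is differentiable, works equally well. One replaces $\sigma$ by $a$ and takes $\Omega,\omega,\phi$ over that interval. The choice $[1/\kappa,1]$, together with $k\le\kappa^2\nF A^2$, gives the informal versions of the theorems.

\begin{thebibliography}{99}\small

\bibitem{BT24}
A.~Bakshi and E.~Tang.
An improved classical singular value transformation for quantum machine learning.
In \emph{Proc.\ SODA}, 2024. arXiv:2303.01492.

\bibitem{CHKO26}
S.~Chakrabarti, D.~Herman, J.~L.~Kim and G.~Ozgul.
The quartic gap between quantum and dequantized algorithms for linear algebra is tight.
arXiv:2610.42069, 2026.

\bibitem{CKRCHK25}
T.~Chen, J.~L.~Kim, A.~Ray, S.~Chakrabarti, D.~Herman and N.~Kumar.
A simple analysis of a quantum-inspired algorithm for solving low-rank linear systems.
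arXiv:2508.13108, 2025.

\bibitem{CGLLTW22}
N.-H.~Chia, A.~Gily\'en, T.~Li, H.-H.~Lin, E.~Tang and C.~Wang.
Sampling-based sublinear low-rank matrix arithmetic framework for dequantizing quantum machine learning.
\emph{J.\ ACM} 69(5), Article 33, 2022. arXiv:1910.06151.

\bibitem{CLW18}
N.-H.~Chia, H.-H.~Lin and C.~Wang.
Quantum-inspired sublinear classical algorithms for solving low-rank linear systems.
arXiv:1811.04852, 2018.

\bibitem{DKM06}
P.~Drineas, R.~Kannan and M.~W.~Mahoney.
Fast Monte Carlo algorithms for matrices I: Approximating matrix multiplication.
\emph{SIAM J.\ Comput.} 36(1):132--157, 2006.

\bibitem{FKV04}
A.~Frieze, R.~Kannan and S.~Vempala.
Fast Monte-Carlo algorithms for finding low-rank approximations.
\emph{J.\ ACM} 51(6):1025--1041, 2004.

\bibitem{GLT18}
A.~Gily\'en, S.~Lloyd and E.~Tang.
Quantum-inspired low-rank stochastic regression with logarithmic dependence on the dimension.
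arXiv:1811.04909, 2018.

\bibitem{GSLW19}
A.~Gily\'en, Y.~Su, G.~H.~Low and N.~Wiebe.
Quantum singular value transformation and beyond: exponential improvements for quantum matrix arithmetics.
In \emph{Proc.\ STOC}, pages 193--204, 2019.

\bibitem{HHL09}
A.~W.~Harrow, A.~Hassidim and S.~Lloyd.
Quantum algorithm for linear systems of equations.
\emph{Phys.\ Rev.\ Lett.} 103:150502, 2009.

\bibitem{JLS20}
D.~Jethwani, F.~Le Gall and S.~K.~Singh.
Quantum-inspired classical algorithms for singular value transformation.
In \emph{Proc.\ MFCS}, 2020. arXiv:1910.05699.

\bibitem{KP17}
I.~Kerenidis and A.~Prakash.
Quantum recommendation systems.
In \emph{Proc.\ ITCS}, pages 49:1--49:21, 2017.

\bibitem{Kit85}
F.~Kittaneh.
On Lipschitz functions of normal operators.
\emph{Proc.\ Amer.\ Math.\ Soc.} 94:416--418, 1985.

\bibitem{LG25}
F.~Le Gall.
Robust dequantization of the quantum singular value transformation and quantum machine learning algorithms.
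\emph{Computational Complexity} 34, Article 2, 2025. arXiv:2304.04932.

\bibitem{Tang19}
E.~Tang.
A quantum-inspired classical algorithm for recommendation systems.
In \emph{Proc.\ STOC}, pages 217--228, 2019.

\end{thebibliography}

\appendix
\section{Comparison with the original bounds}\label{app}

The formal theorems of \cite{JLS20} are stated for sufficiently small $\epsilon_1$ and $\epsilon_2$, and for constant $\alpha$. Put $M=\phi+3\sqrt2\,\Omega/\sigma$ and $M'=\phi+7\sqrt2\,\Omega/\sigma$. Up to constants and polylogarithmic factors, their sample bounds $N_1,N_2$ and time bounds $T_1,T_2$ are
\begin{align*}
N_1&=\frac{\nF A^8\nv b^4\kappa_2^4\,\Omega^2M^2}{\epsilon_1^4\,\eta\,\sigma^6},
&T_1&=\frac{\nF A^{12}\nv b^6\kappa_2^{12}\,M'^6}{\epsilon_1^6\,\eta^3},\\
N_2&=\frac{\nF A^{10}\kappa_2^{14}\,\Omega^2M^4}{\epsilon_2^4\,\eta^2\,\nS A^6\,\omega^6},
&T_2&=\frac{\nF A^{12}\kappa_2^{12}\,M'^6}{\epsilon_2^6\,\eta^3\,\omega^6}.
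\end{align*}
We check that our bounds are no larger. Let $\delta=\epsilon_1/(\Omega\nv b)$ for Theorem~\ref{th1} and $\delta=\epsilon_2\omega/\Omega$ for Theorem~\ref{th2}, and assume $\delta\le1$. This loses nothing. In Theorem~\ref{th2} it always holds, and in Theorem~\ref{th1} the answer $0$ is correct when $\delta>1$, because $\nv x\le\Omega\nv b$. Set
\[
\rho=\frac{\Lambda^2\nF A^4}{\eta\,\Omega^2\delta^2}.
\]
Since $\Lambda\nF A^2\ge\Omega\nF A^2/\sigma^2\ge\Omega k$, we have $\rho\ge k^2/\delta^2\ge1$. So in both theorems $r=O(\rho)$.

\medskip\noindent{\bf Samples.}
Using $M\ge\sigma\Lambda$ and $\sigma^2\Lambda\ge\Omega\ge\omega$, we get
\[
N_1\ge\rho\cdot\frac{\kappa_2^4}{\delta^2}\Big(\frac{\nF A}{\sigma}\Big)^4\ge\rho,
\qquad
N_2\ge\rho\cdot\frac{\kappa_2^{14}}{\eta\,\delta^2}\Big(\frac{\nF A}{\nS A}\Big)^6\Big(\frac{\sigma^2\Lambda}{\omega}\Big)^2\ge\rho .
\]

\medskip\noindent{\bf Time.}
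Using $M'\ge\sigma\Lambda$, each of $T_1$ and $T_2$ is at least $(\kappa_2\nS A)^6\rho^3$. Our time is $O(k\rho^2\log^2(mn))$, and $k\rho^2\le\delta^2\rho^3$. It is therefore within the original bound whenever $\delta\le\min\{1,(\kappa_2\nS A)^3\}$, and in particular for all sufficiently small $\epsilon_1$ and $\epsilon_2$. The second term of the minimum appears only because $T_1$ and $T_2$, as printed in \cite{JLS20}, change when $A$ and the argument of $f$ are rescaled together. Under the usual normalization $\nS A=1$, it imposes no restriction.

\end{document}
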